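\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{proc}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bK}{{\mathbf k}}
\newcommand{\ot}{\otimes}
\newcommand{\va}{\varepsilon}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Cf}{{\mathcal C}\!f}
\newcommand{\oH}{\overline{H}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\title[Splitting comodules]{Splitting Comodules over Hopf Algebras with
Integral: Criteria and Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

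\section*{Introduction}

This paper is about injective comodules over Hopf algebras with integral. We
extend to arbitrary comodules the criterion of Ph\`ung H\^o Hai for a simple
comodule to be injective. For a large class of coquasitriangular Hopf algebras
we then replace the integral in this criterion by the $R$-matrix, and prove
that simple injective comodules exist.

A simple injective comodule is called \emph{splitting}. Hai \cite{hai}
introduced these comodules as analogues of the typical representations of Kac
\cite{kac}. His Theorem 3.2 asserts that a simple comodule $M$ is splitting
exactly when the form $c(x,y)=\int_r(yS(x))$, made from the right integral, is
non-zero on the coefficient space of $M$. This test has three limitations. It
applies only to simple comodules. It needs the values of the integral, whereas
Kac's test needs only a central character. Finally, it does not tell whether
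any comodule passes it. As Hai points out, a splitting comodule forces the
existence of an integral, but not conversely.

In the first part of the paper we remove the first limitation, over any field.
The integral detects the indecomposable injective summands of every comodule,
and the rank of a matrix of integrals gives their multiplicities (Theorem
\ref{summands}). This also shows that Hai's statement needs a correction: $c$
detects precisely the splitting comodules with $M^{**}\cong M$. We construct
Hopf algebras, one of them of dimension 32, having splitting comodules none of
which is detected by $c$ (Proposition \ref{example}). The application to
quantum groups of type $A_{0|0}$ in \cite{hai} is not affected.

The second part contains the main results. Let $H$ be a coquasitriangular Hopf
algebra, of any dimension, over an algebraically closed field. The partial
quantum trace over $P$ of the double braiding of $P\ot M$ is, for simple $M$, a
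scalar $s_M(P)$. Call a comodule transparent if its double braiding with every
comodule is the identity, and assume that no non-zero transparent comodule has
quantum dimension zero. This holds, for instance, in characteristic zero when
the transparent comodules are trivial. We prove:
\begin{itemize}
\item if $H$ has an integral, a simple comodule $M$ is splitting if and only if
$s_M(P)\neq0$ for some injective $P$ (Theorem \ref{criterion}, which also has a
version for non-simple comodules);
\item if $H$ is pivotal, then $H$ has an integral if and only if it has a
splitting comodule (Theorem \ref{existence}).
\end{itemize}

The closest earlier results concern finite dimensional algebras. The averaging
map of the first part is a comodule version of the Gasch\"utz--Higman operator
of a Frobenius algebra \cite{higman}. Cohen and Westreich \cite{cw} showed that
a finite dimensional factorizable ribbon Hopf algebra in characteristic zero
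has a simple projective module. Gainutdinov and Runkel \cite{gr} extended this
to factorizable pivotal finite tensor categories, and related the Higman ideal
to the open Hopf link operators, whose eigenvalues are the $s_M(P)$. The easy
half of our criterion and the last step of our existence proof are their
arguments. For finite categories, factorizability means that all transparent
objects are trivial \cite{shimizu}; a further existence theorem for finite
braided categories is \cite[Theorem 5.3]{prime}. We assume neither finiteness
nor factorizability. They are replaced by Proposition \ref{traceform}, whose
proof combines a theorem of Skryabin \cite{skryabin} with a Nakayama lemma for
coquasitriangular Hopf algebras. The counting argument in that lemma is adapted
from Etingof and Penneys \cite{ep}.

Section \ref{sect1} collects known facts on integrals, and Section \ref{sect2}
is the first part. In Section \ref{sect3} we attach to each comodule the
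algebra spanned by the coefficients of the double braiding. Section \ref{sect4}
studies the quantum trace on this algebra. The main theorems are proved in
Section \ref{sect5}, at the end of which we say what remains open.

\section{Hopf Algebras with Integral}\label{sect1}

Let $H$ be a Hopf algebra over a field $\bK$. Comodules are right comodules,
with coaction $\rho(v)=v_0\ot v_1$. The algebra $H^*$ acts on them by
$\phi v=v_0\phi(v_1)$. For $v\in M$ and a linear form $\lambda$ on $M$, put
$[\lambda|v]=\lambda(v_0)v_1$. These elements span the coefficient space
$\Cf(M)$. We denote by $\J(M)$ the injective hull of $M$.

If $M$ is finite dimensional, $M^*$ is the dual comodule for which the
evaluation $M^*\ot M\to\bK$ is colinear. Thus $M^{**}$ is $M$ with the coaction
$v\mapsto v_0\ot S^2(v_1)$. If $S$ is bijective, there is also a dual ${}^*M$
for which $M\ot{}^*M\to\bK$ is colinear.

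An integral is a non-zero $\int\in H^*$ with $h_1\int(h_2)=\int(h)1$. A right
integral satisfies $\int_r(h_1)h_2=\int_r(h)1$ instead, and $\int$ is called
two-sided if it is also a right integral. The form $b(x,y)=\int(xS(y))$
satisfies
\begin{equation}\label{balanced}
x_1b(x_2,y)=b(x,y_1)y_2 .
\end{equation}
The next facts go back to Sullivan, Lin, Radford and Doi.

\begin{proc}\label{facts}\cite{sul,lin,doi}, \cite[Chapter 5]{dnr}
$H$ has an integral if and only if it has a non-zero finite dimensional
injective comodule. In this case:

(i) $S$ is bijective, $b$ is non-degenerate, and $\int\circ S$ is, up to a
scalar, the only right integral;

(ii) injective hulls of simple comodules are finite dimensional, $H$ is a
direct sum of such hulls, and injective comodules are projective;

(iii) a tensor product of comodules is injective if one of its factors is.
\end{proc}

We shall also use a theorem of Andruskiewitsch, Cuadra and Etingof.

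\begin{proc}\label{ace}\cite{ace}
If $H$ has an integral, its coradical filtration is finite. Hence an element of
$H^*$ which kills all simple comodules is nilpotent.
\end{proc}

\section{Injective Summands and Splitting Comodules}\label{sect2}

In this section $H$ has an integral. Let $M,N$ be comodules, with $N$ finite
dimensional. For a linear map $f:N\to M$ define
\[ \Theta(f)(v)=f(v_0)_0\,b(f(v_0)_1,v_1). \]
Clearly $\Theta(gf)=g\Theta(f)$ if $g$ is colinear. For $N=\bK$ we get the
operator $\Theta(m)=m_0\int(m_1)$ on $M$, and the general $\Theta$ is this
operator on $M\ot N^*$.

\begin{lem}\label{average}
The image of $\Theta$ consists of the comodule maps $N\to M$ which factor
through an injective comodule. In particular, $\Theta$ maps an injective
comodule onto its space of coinvariants.
\end{lem}
\begin{proof}
Let $H$ coact on $M\ot H$ through the second factor only. This comodule is
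injective, and $\Theta(f)$ is the composite of $v\mapsto f(v_0)\ot v_1$ and
$m\ot h\mapsto m_0b(m_1,h)$. Both maps are colinear, the second by
\eqref{balanced}.

A map factoring through an injective comodule is a finite sum of maps factoring
through $H$. So for the converse we may take $M=H$. A comodule map $N\to H$ has
the form $v\mapsto[\lambda|v]$. As $b$ is non-degenerate, there is $x\in H$
with $b(x,-)=\va$ on $\Cf(N)$. For $f(v)=\lambda(v)x$, \eqref{balanced} gives
$\Theta(f)(v)=\lambda(v_0)b(x,v_1)v_2=[\lambda|v]$.
\end{proof}

\begin{thm}\label{summands}
Let $M$ be any comodule and $N$ a simple comodule.

(i) $\J(N)$ is a direct summand of $M$ if and only if $b(\Cf(M),\Cf(N))\neq0$.

(ii) Let $M$ be finite dimensional, and let $(m_{ij})$, $(n_{kl})$ be the
coefficient matrices of $M$, $N$. The matrix $\big(b(m_{ij},n_{kl})\big)$, with
rows $(i,l)$ and columns $(j,k)$, has rank $d\cdot\dim\End^H(N)$, where $d$ is
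the multiplicity of $\J(N)$ as a summand of $M$.

(iii) An indecomposable comodule $M$ is injective if and only if
$b(\Cf(M),\Cf(\soc M))\neq0$.
\end{thm}
\begin{proof}
For $f(v)=\lambda(v)m$ we have $\mu(\Theta(f)(v))=b([\mu|m],[\lambda|v])$. So
$\Theta\ne0$ if and only if $b(\Cf(M),\Cf(N))\neq0$, and the matrix in (ii) is
that of $\Theta$. A non-zero map $N\to M$ which factors through an injective
comodule extends to $\J(N)$. The extension is injective on the socle, hence is
a split embedding. With Lemma \ref{average} this proves (i), and (iii) follows.
For (ii) write $M=\J(N)^{d}\oplus M'$. By what we have just seen, the image of
$\Theta$ is $\Hom^H(N,\J(N)^d)=\End^H(N)^d$.
\end{proof}

\begin{cor}\label{simple}
Let $M$ be a simple comodule.

(i) $M$ is splitting if and only if $b$ is non-zero on $\Cf(M)$. Then $b$ is
non-degenerate on $\Cf(M)$.

(ii) The form $c(x,y)=\int_r(yS(x))$ is non-zero on $\Cf(M)$ if and only if $M$
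is splitting and $M^{**}\cong M$. Then $c$ is non-degenerate on $\Cf(M)$.
\end{cor}
\begin{proof}
The equivalence in (i) is a case of the theorem. If $M$ is splitting, the
$M$-isotypic part $\Cf(M)$ of $\soc H$ has a complement $H'$ in $H$, and $H'$
contains no copy of $M$. Since $H'\subset\Cf(H')$, the theorem gives
$b(H',\Cf(M))=0$. So $b$ is non-degenerate on $\Cf(M)$.

Taking $\int_r=\int\circ S$ we have $c(x,y)=b(S^2(x),y)$, and
$S^2(\Cf(M))=\Cf(M^{**})$. Thus $c\neq0$ on $\Cf(M)$ if and only if $\J(M)$ is
a summand of $M^{**}$. Comparing dimensions and using (i), we get (ii).
\end{proof}

So \cite[Theorem 3.2]{hai} holds as stated if $H$ is coquasitriangular, because
then $M^{**}\cong M$. It also holds if $\int$ is two-sided, because then
$c(x,y)$ is proportional to $b(y,x)$. Its proof uses a surjection
$\J(\bK)\to\bK$, which need not exist. We now show that the statement can fail.
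The construction is modelled on the quantum Weyl group \cite{kr}.

Let $U$ be the Hopf algebra generated by a group-like element $g$, its inverse,
and elements $x,y$, with
\begin{gather*}
gx=-xg,\quad gy=-yg,\quad x^2=y^2=0,\quad xy-yx=g-g^{-1},\\
\Delta(x)=x\ot1+g\ot x,\qquad \Delta(y)=y\ot g^{-1}+1\ot y .
\end{gather*}
It has the basis $y^kx^lg^i$, where $k,l\in\{0,1\}$, $i\in\mathbb Z$. The
formulas $g\mapsto g^{-1}$, $x\mapsto x$, $y\mapsto-y$ define an involutive
algebra automorphism $\alpha$ of $U$. Form the algebra $H_\infty=U\oplus wU$,
where $w^2=1$ and $hw=w\alpha(h)$, and put
\[ \Delta(w)=(w\ot w)\Omega,\qquad \Omega=1\ot1+y\ot x,\qquad \va(w)=1 . \]
We have $(\alpha\ot\alpha)(\Omega)\,\Omega=1$. We also have
$(\alpha\ot\alpha)(\Delta h)\,\Omega=\Omega\,\Delta(\alpha h)$: this is clear
for $h=g$, and for $h=x,y$ it is the relation $g^{-1}+xy=g+yx$. So $\Delta$
extends to an algebra map on $H_\infty$. Put
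\begin{equation}\label{matrix}
(a_{ij})=w\begin{pmatrix}1&y\\ x&g+yx\end{pmatrix}
=w\begin{pmatrix}1&0\\ x&1\end{pmatrix}
\begin{pmatrix}1&y\\ 0&g^{-1}\end{pmatrix}.
\end{equation}
Multiplying $\Delta(w)$ by $1$, $\Delta(y)$ and $\Delta(x)$, we find
$\Delta(a_{ij})=\sum_ka_{ik}\ot a_{kj}$ for $(i,j)\neq(2,2)$. These three
formulas give coassociativity on $w=a_{11}$, hence on $H_\infty$.
Coassociativity on $a_{12}$ then gives the fourth formula. So the $a_{ij}$ span
a matrix coalgebra $C$, and
\begin{equation}\label{blocks}
H_\infty=U\oplus\bigoplus_i Cg^i
\end{equation}
as coalgebras. The matrix \eqref{matrix} is invertible, so $H_\infty$ has an
antipode. Inverting it, we find $S(a_{11})=a_{22}g^{-1}$ and
$S(a_{22})=a_{11}g^{-1}$. Hence $S^2(w)=gwg^{-1}=wg^{-2}$ and
$S^2(Cg^i)=Cg^{i-2}$.

The same holds, with $i$ taken modulo $2n$, in the quotient
$H_n=H_\infty/(g^{2n}-1)$, which has dimension $16n$. By \eqref{blocks} the
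simple comodule $M_i$ with coefficient space $Cg^i$ is injective. With
Corollary \ref{simple} we have proved the following.

\begin{pro}\label{example}
Let $2\leq n\leq\infty$. The Hopf algebra $H_n$ has two-dimensional splitting
comodules $M_i$, with $M_i^{**}\cong M_{i-2}$. Their orbits under the double
dual have length $n$, and $c$ vanishes on each $\Cf(M_i)$.\qed
\end{pro}

\section{Coquasitriangular Hopf Algebras}\label{sect3}

From now on $\bK$ is algebraically closed and $H$ is coquasitriangular. That
is, there is a convolution invertible bilinear form $r$ on $H$ with
\begin{gather}
r(x_1,y_1)x_2y_2=y_1x_1r(x_2,y_2),\label{commute}\\
r(xy,z)=r(x,z_1)r(y,z_2),\qquad r(x,yz)=r(x_1,z)r(x_2,y).\label{hexagon}
\end{gather}
No integral is assumed before Section \ref{sect5}. The letters $X,Y,T,P$ denote
finite dimensional comodules. The braiding is
$\sigma_{X,Y}(x\ot y)=y_0\ot x_0\,r(x_1,y_1)$, and the double braiding is
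$\omega_{X,Y}=\sigma_{Y,X}\sigma_{X,Y}$. We call $T$ \emph{transparent} if
$\omega_{Y,T}=\id$ for all $Y$. The following facts are essentially due to
Drinfeld.

\begin{proc}\label{drinfeld}\cite[Chapter 10]{ks}, \cite[\S8.9]{egno}
$S$ is bijective and $r(Sx,Sy)=r(x,y)$. The functional $u(h)=r(h_2,S(h_1))$ is
invertible and acts as a comodule isomorphism $u_X:X\to X^{**}$. Moreover,
$u_X\ot u_Y=u_{X\ot Y}\,\omega_{X,Y}$.
\end{proc}

A character of $H$ which acts as a comodule isomorphism $X\to X^{**}$ for all
$X$ is called \emph{pivotal}, and $H$ is pivotal if it has one. We fix
$\gamma\in H^*$, which is \emph{either $u$ or a pivotal character}. In both
cases $\gamma\phi\gamma^{-1}=\phi\circ S^2$ for $\phi\in H^*$, and
\begin{equation}\label{mult}
\gamma_{X\ot T}=\gamma_X\ot\gamma_T\qquad\mbox{for transparent }T.
\end{equation}
The space $\End(X)=X\ot X^*$ is a comodule algebra. Its colinear functionals
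are the maps $f\mapsto\Tr_X(\gamma gf)$ with $g\in\End^H(X)$. We put
$\tau_X(f)=\Tr_X(\gamma f)$ and $\dim_\gamma X=\tau_X(1)$. Our hypothesis will
be
\begin{equation}\label{T}\tag{T}
\dim_\gamma T\neq0\quad\mbox{for every transparent comodule }T\neq0 .
\end{equation}
It forces $\bK$ to have characteristic zero. In characteristic zero it holds
with $\gamma=u$ whenever the transparent comodules form a Tannakian category.

Define $\Phi:H\to H^*$ by $\Phi(h)=l(h_1)l'(h_2)$, where $l(h)=r(-,h)$ and
$l'(h)=r(h,-)$ belong to the finite dual $H^\circ$. Then
$\omega_{Y,X}(y\ot x)=y_0\ot\Phi(y_1)x$. From \eqref{hexagon} and
\ref{drinfeld} we get
\begin{equation}\label{phi}
\Phi(gh)=l(h_1)\Phi(g)l'(h_2),\qquad \Phi(g)(h)=\Phi(Sh)(Sg).
\end{equation}
Let $A_X$ be the image of $\Phi(H)$ in $\End(X)$. It is the sum of the images
of the maps
\[ \pi_{Y,X}:Y^*\ot Y\to\End(X),\qquad \lambda\ot y\mapsto\Phi([\lambda|y]). \]
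These are colinear, being adjoint to $(\ev\ot\id)(\id\ot\omega_{Y,X})$. For any
comodule $W$ put
\[ W^{\rm tr}=\{w\in W\mid \Phi(h)w=\va(h)w\mbox{ for all }h\in H\}. \]
This is the common kernel of the comodule maps $W\to{}^*Y\ot Y\ot W$ adjoint to
$\omega_{Y,W}-\id$. So it is the largest transparent subcomodule of $W$.

The first assertion of the next lemma is well known, cf.\ \cite{majid}.

\begin{lem}\label{commutant}
(i) $A_X$ is a subcomodule and a subalgebra of $\End(X)$, and it is normalized
by $\gamma_X$.

(ii) The space of linear maps $X\to X'$ commuting with $\Phi(H)$ is
$({}^*X\ot X')^{\rm tr}$.
\end{lem}
\begin{proof}
(i) As a subcomodule, $A_X$ is stable under the action
$\xi\triangleright a=\xi_1aS(\xi_2)$ of $H^\circ$. We have
$a\xi=\xi_2(S^{-1}(\xi_1)\triangleright a)$ and $\Delta l(h)=l(h_1)\ot l(h_2)$.
So for $a\in A_X$ the element
$a\Phi(h)=l(h_2)\big(S^{-1}(l(h_1))\triangleright a\big)l'(h_3)$ lies in $A_X$,
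by \eqref{phi}. Further, $\gamma\Phi(h)\gamma^{-1}=\Phi(S^{-2}h)$, again by
\eqref{phi}.

(ii) Let $W={}^*X\ot X'$, with the colinear evaluation $\ev:X\ot W\to X'$, and
let $g\in W$. By naturality of the braiding,
$\omega_{Y,X'}(\id\ot g)-(\id\ot g)\omega_{Y,X}$ sends $y\ot x$ to
\[ (\id\ot\ev)(\sigma_{X,Y}\ot\id)\big(\id\ot(\omega_{Y,W}-\id)\big)
(\sigma_{Y,X}\ot\id)(y\ot x\ot g). \]
Here $\sigma_{Y,X}$ is bijective. So is the map $Y\ot W\to{}^*X\ot Y\ot X'$
adjoint to $(\id\ot\ev)(\sigma_{X,Y}\ot\id)$, for it equals
$\sigma_{{}^*X,Y}^{-1}\ot\id$. Hence the expression vanishes for all $x,y$ if
and only if $\omega_{Y,W}$ is the identity on $Y\ot g$.
\end{proof}

\section{The Trace Form on $A_X$}\label{sect4}

A ring is \emph{weakly finite} if square matrices over it which are invertible
on one side are invertible. An ideal of a comodule algebra $A$ is
\emph{costable} if it is a subcomodule. A \emph{Hopf module} over $A$ is a
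comodule with a colinear left action of $A$. The following lemma is due to
Skryabin \cite[3.5, 3.7, 4.2]{skryabin}. We recall his argument in the case
that we need.

\begin{lem}\label{skr}
Let $L$ be a weakly finite Hopf algebra with bijective antipode, and $A$ a
finite dimensional $L$-comodule algebra without non-zero nilpotent costable
ideals. Then $A$ is a product of comodule algebras $A_i$ having no costable
ideals but $0$ and $A_i$. Some direct power of each finite dimensional Hopf
module over $A_i$ is free. In particular, finite dimensional Hopf modules over
$A$ are projective $A$-modules.
\end{lem}
\begin{proof}
The largest costable ideal inside a maximal ideal $\fm$ is
$\fm^\flat=\rho^{-1}(\fm\ot L)$. For a finite dimensional Hopf module $X$ put
$n_\fm(X)=\dim(X/\fm X)/\dim(A/\fm)$.

Suppose that $n_\fm(X)$ is largest at $\fm$, and that $\fm^\flat=0$. We claim
that a power of $X$ is free. Passing to a power, assume that $n=n_\fm(X)$ is an
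integer. By Nakayama's lemma $X$ has $n$ generators $x_i$, and they give a
basis of $X/\fm X$ over $A/\fm$. Since $x\ot1=(1\ot S^{-1}(x_1))\rho(x_0)$, the
$\rho(x_i)$ generate $X\ot L$ over $A\ot L$. By weak finiteness they give a
basis of $(X/\fm X)\ot L$ over $(A/\fm)\ot L$. So $\sum a_ix_i=0$ implies
$\rho(a_i)\in\fm\ot L$, that is, $a_i=0$.

Suppose now only that $\fm^\flat=0$ for some $\fm$. A product of non-zero
costable ideals is then not contained in $\fm$. So there is a smallest non-zero
costable ideal $I$, and $I^2=I$. We have $n_\fn(I)=0$ whenever $\fn\supset I$.
Hence $n_\fn(I)$ is largest at some $\fn\not\supset I$, and for this ideal
$\fn^\flat=0$. Thus a power of $I$ is free. Then no $n_\fn(I)$ vanishes, so
$I=A$.

In general, this shows that each $\fm^\flat$ is a maximal costable ideal. The
intersection of these ideals is nilpotent, hence zero, and the Chinese
remainder theorem applies.
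\end{proof}

We do not assume that $H$ is weakly finite, so we pass to a quotient. Let $I$
be the common kernel of the finite dimensional representations of $H$. It is
the annihilator of $H^\circ$, hence a Hopf ideal, and $\oH=H/I$ is weakly
finite. The functionals $r$ and $\gamma$ factor through $\oH$, so Section
\ref{sect3} applies to $\oH$, with the same space $\Phi(H)$. Our next aim is to
show that $\oH$ inherits \eqref{T}.

\begin{lem}\label{nakayama}
Let $D$ be a finite dimensional algebra and $e\in D\ot I$ an idempotent. There
is a central idempotent $t\in1+I$ of $H$, coinvariant under $\oH$, such that
$e(1\ot t)=0$.
\end{lem}
\begin{proof}
We may assume $e\neq0$. We work in the category of $\oH$-bicomodules, with the
tensor product over $\bK$ and the braiding
\[ \beta(x\ot y)=r^{-1}(x_{-1},y_{-1})\,y_0\ot x_0\,r(x_1,y_1). \]
By \eqref{commute}, $H$ is a commutative algebra in this category. In
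particular, $VW=WV$ for any two subobjects $V,W$ of $H$. Let $V\subset I$ be
the smallest subobject with $e\in D\ot V$. It is finite dimensional, and $J=HV$
is an ideal. Since $e=e^2\in D\ot J^2$, we have $J^2=J$. The ideal
$J'=\{h\mid Jh=0\}$ is a subobject, being the kernel of the morphism
$H\to{}^*V\ot H$ adjoint to the multiplication. We shall prove that $J+J'=H$.
As $JJ'=J'J=0$, it will follow that $H=J\times J'$, and the unit $t$ of $J'$
has the required properties.

Make $F=H\ot V$ an $H$-bimodule, with the right action
$(h\ot v)h'=h\,\beta(v\ot h')$. Then $FJ=J\ot V=JF$. By commutativity, the
multiplication $\mu:F\to H$ is a bimodule map with image $J$. Put $K=\Ker\mu$.
Since $\mu(JF)=J^2=J$,
\begin{equation}\label{KJ}
F=K+JF .
\end{equation}
Products are taken below in the tensor algebra of $F$ over $H$. Its $n$-th
component is $F^n=H\ot V^{\ot n}$. Let $\mu_j:F^n\to F^{n-1}$ apply $\mu$ to
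the $j$-th factor. By naturality of $\beta$,
\[ \mu_j=(\mu\ot\id)(\id_H\ot\beta_j),\qquad
\beta_j=\beta_{V^{\ot(j-1)},V}\ot\id\in\End(V^{\ot n}). \]
Take $n>(\dim V)^2$. Counting dimensions, we find linear operators
$f_1,\dots,f_n$ on $V^{\ot(n-1)}$, not all zero, with
$\sum_j(\id_V\ot f_j)\beta_j=0$. Extend them to left $H$-linear operators on
$F^{n-1}$. Then $\sum_jf_j\mu_j=0$.

Let $i$ be the least index with $f_i\neq0$, and apply this relation to
$F^iK^{n-i}$. The maps $\mu_j$ with $j>i$ vanish there, while
$\mu_i(F^iK^{n-i})=F^{i-1}JK^{n-i}=JF^{i-1}K^{n-i}$. Hence
$J f_i(F^{i-1}K^{n-i})=0$, which means that
$f_i(F^{i-1}K^{n-i})\subset J'\ot V^{\ot(n-1)}$. By \eqref{KJ},
$F^{n-1}=F^{i-1}K^{n-i}+JF^{n-1}$. Therefore
\[ H\ot f_i(V^{\ot(n-1)})\subset(J+J')\ot V^{\ot(n-1)} . \]
Since $f_i\neq0$, this gives $J+J'=H$.
\end{proof}

\begin{lem}\label{lift}
Every simple transparent $\oH$-comodule $T$ is a subquotient, over $\oH$, of a
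simple transparent $H$-comodule.
\end{lem}
\begin{proof}
As $T$ embeds in $\oH$, it is a subquotient of a finite dimensional
$H$-comodule $X$. Let $A=A_X$, and let $A^+$ be the annihilator of $T$ in $A$.
Then $A/A^+=\bK$. The ideal $A^+$ is costable for $H$, since it is spanned by
the images of the comodule maps $\pi_{Y,X}-\ev\cdot1$. Choose an idempotent
$p\in A$ such that $Ap$ is the projective cover of the module $\bK=A/A^+$.

Let $N$ be a finite dimensional $H$-module. For an $A$-module $W$, let $A$ act
on $W\ot N$ through $\rho$. The exact functor $-\ot N$ has left and right
adjoints, given by tensoring with the duals of $N$. So it preserves projective
modules. The projective module $Ap\ot N$ maps onto $\bK\ot N=\bK^{\dim N}$, so
by dimension it is $(Ap)^{\dim N}$. This holds also for the duals of $N$. As
$pW=\Hom_A(Ap,W)$, adjunction shows that $pW=0$ implies $p(W\ot N)=0$.

Take $W=A/ApA$. We see that the image of the idempotent $\rho(p)$ in
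$(A/ApA)\ot H$ lies in $(A/ApA)\ot I$. Let $t$ be given by Lemma
\ref{nakayama}. Call a subspace $Z$ of an $H$-comodule \emph{$t$-stable} if
$\rho(Z)(1\ot t)\subset Z\ot H$. Such a subspace is an $\oH$-subcomodule. Since
$t$ is a central idempotent, $ApA$ is $t$-stable, and so are all terms of the
chain
\[ Z_0=X,\qquad Z_{2i+1}=ApA\cdot Z_{2i},\qquad Z_{2i+2}=A^+Z_{2i+1}. \]
The chain descends to $0$, because $A^+ApA$ lies in the Jacobson radical. The
element $p$ kills $Z_{2i}/Z_{2i+1}$ and acts on $T$ as $1$. So $T$ is a
composition factor of $Z/A^+Z$ for some $Z=Z_{2i+1}$.

For $\lambda\in X^*$ vanishing on $A^+Z$, consider the map $Z\to H$,
$z\mapsto[\lambda|z]\,t$. It is $\oH$-colinear, as $t$ is coinvariant. It kills
$A^+Z$, as this subspace is $t$-stable. Hence its image lies in $H^{\rm tr}$.
Its composite with $\va$ is $\lambda$. So these maps embed $Z/A^+Z$ in a direct
sum of copies of the transparent $H$-comodule $H^{\rm tr}$, and the lemma
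follows from the Jordan--H\"older theorem.
\end{proof}

\begin{lem}\label{inherit}
If $H$ satisfies \eqref{T}, so does $\oH$.
\end{lem}
\begin{proof}
Let $T$ be a non-zero $\oH$-subquotient of a simple transparent $H$-comodule
$T'$. We claim that $\dim_\gamma T$ is a positive rational multiple of
$\dim_\gamma T'$. By Schur's lemma $\gamma=\theta u$ on $T'$, for a scalar
$\theta\ne0$. So $\dim_\gamma=\theta^n\dim_u$ on subquotients of $T'^{\ot n}$.
On the symmetric category of transparent comodules $\dim_u$ is the usual
categorical dimension, and we argue as in \cite[\S7]{deligne}.

Put $d=\dim_uT'\neq0$. For large $n$ the group algebra of the symmetric group
is too big to act faithfully on $T'^{\ot n}$, so some Schur functor kills $T'$.
By the hook content formula, the dimension of its value on $T'$ is a non-zero
multiple of a product of factors $d+j$ with $j\in\mathbb Z$. Hence
$d\in\mathbb Z$.

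Suppose $d>0$. Then $\Lambda^{d+1}T'$ has dimension $\binom d{d+1}=0$, so it
vanishes by \eqref{T}. Hence the antisymmetrizer vanishes on $T^{\ot(d+1)}$.
Its partial trace over $d$ factors is $\prod_{j=1}^d(\dim_uT-j)\cdot\id_T$. So
$\dim_uT$ is a positive integer. If $d<0$, the symmetrizer of degree $1-d$
shows in the same way that $\dim_uT$ is a negative integer. This proves the
claim.

Now let $B\ne0$ be a finite dimensional transparent $\oH$-comodule. Apply Lemma
\ref{lift} and the claim to its composition factors. Some positive integer
multiple of $\dim_\gamma B$ is then the dimension of a non-zero transparent
$H$-comodule. Hence $\dim_\gamma B\neq0$.
\end{proof}

\begin{pro}\label{traceform}
Assume \eqref{T}. For every $X$, the radical of the form $\tau_X(aa')$ on $A_X$
is a nilpotent ideal. In particular:

(i) $\tau_X(A_X)\neq0$ if $X\neq0$;

(ii) if $X$ is semisimple, $A_X$ is a semisimple algebra and a direct summand
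of the comodule $\End(X)$.
\end{pro}
\begin{proof}
The radical $R=\{a\in A_X\mid\tau_X(aA_X)=0\}$ is a subcomodule. It is a
two-sided ideal, because $\tau_X(a'a)=\tau_X(a\,\gamma a'\gamma^{-1})$. Suppose
that it is not nilpotent. Let $X'\neq0$ be the direct sum of those composition
factors of $X$ over $\oH$ which $R$ does not kill, taken with their
multiplicities. Then $RX'=X'$.

Put $A=A_{X'}$, a quotient of $A_X$. Since $X'$ is semisimple over $\oH$, $A$
has no non-zero nilpotent $\oH$-costable ideal. By Lemma \ref{skr}, $X'$ is
projective over $A$, and the image of $R$ in $A$ is generated by a central
idempotent. As $RX'=X'$, this image is $A$. For $a\in R$ we have
$\tau_{X'}(a)=\tau_X(a)=0$. Hence $\tau_{X'}(A)=0$.

By Lemma \ref{commutant}, $B=\End_A(X')$ is a non-zero transparent
$\oH$-comodule. The evaluation $X'\ot B\to X'$ is colinear, so by \eqref{mult}
$\gamma$ acts on $B$ by $g\mapsto\gamma g\gamma^{-1}$. Choose $x_i\in X'$ and
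$\phi_i\in\Hom_A(X',A)$, $1\le i\le n$, with $x=\sum_i\phi_i(x)x_i$ for all
$x$. The embedding $B\to X'^n$, $g\mapsto(gx_i)$, has the retraction
$(y_i)\mapsto\sum_i\phi_i(-)y_i$. So $\dim_\gamma B$ is the trace of the
operator $(y_i)_i\mapsto\big(\sum_i\gamma\,\phi_i(\gamma^{-1}x_j)\,y_i\big)_j$
on $X'^n$. That is,
\[ \dim_\gamma B=\sum_i\tau_{X'}\big(\phi_i(\gamma^{-1}x_i)\big)=0 . \]
This contradicts Lemma \ref{inherit}. So $R$ is nilpotent, and (i) follows.

A nilpotent costable ideal kills every simple subcomodule of $X$. So $R=0$ if
$X$ is semisimple, and then $\{f\in\End(X)\mid\tau_X(fA_X)=0\}$ is a
subcomodule complementary to $A_X$. Finally, $\gamma$ normalizes the Jacobson
radical of $A_X$, so $\gamma a$ is nilpotent for every $a$ in it. Hence the
Jacobson radical lies in $R$.
\end{proof}

\section{Splitting Comodules and the $R$-Matrix}\label{sect5}

For a comodule $Y$ define $\chi_Y\in\Cf(Y)$ by
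$\phi(\chi_Y)=\Tr_Y(\phi\gamma^{-1})$ for all $\phi\in H^*$, and put
$z_Y=\Phi(\chi_Y)$. On a comodule $X$ this element acts as the open Hopf link
operator
\[ z_Y|_X=(\Tr_Y\ot\id)\big((\gamma^{-1}\ot\id)\,\omega_{Y,X}\big). \]
If $e_i$ and $e^i$ are dual bases of $Y$ and $Y^*$, this is the image under
$\pi_{Y,X}$ of the coinvariant $\sum e^i\ot\gamma^{-1}e_i$. So it is colinear,
and $z_Y$ is central in $H^*$. We denote by $s_M(Y)$ the scalar by which $z_Y$
acts on a simple comodule $M$.

\begin{lem}\label{span}
Let $H$ have an integral. Then $\Theta(A_X)$ is spanned by the operators
$z_P|_X$ with $P$ injective.
\end{lem}
\begin{proof}
By \ref{facts}, $A_X$ is the sum of the images of the $\pi_{P,X}$ with $P$
injective, and $P^*\ot P$ is injective. By Lemma \ref{average}, $\Theta(A_X)$
is therefore spanned by the images of the coinvariants of the comodules
$P^*\ot P$. These coinvariants are the elements $\sum e^i\ot\gamma^{-1}ge_i$
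with $g\in\End^H(P)$. The image of such an element is $\Phi(\chi)|_X$, where
$\phi(\chi)=\Tr_P(\phi\gamma^{-1}g)$. As $g$ commutes with $H^*$, its nilpotent
part does not contribute to this trace. So
$\chi=\sum_\alpha\alpha\chi_{P_\alpha}$, where the $P_\alpha$ are the
generalized eigenspaces of $g$. They are summands of $P$, hence injective.
\end{proof}

\begin{thm}\label{criterion}
Let $H$ be a coquasitriangular Hopf algebra with integral.

(i) Assume \eqref{T}, or, in any characteristic, that all transparent comodules
are trivial. Then a simple comodule $M$ is splitting if and only if
$s_M(P)\neq0$ for some finite dimensional injective comodule $P$.

(ii) Assume \eqref{T}, and that the integral is two-sided. Then a finite
dimensional comodule $X$ has a non-zero injective summand if and only if
$z_P|_X\neq0$ for some such $P$.
\end{thm}
\begin{proof}
By Lemma \ref{span}, the conditions in (i) and (ii) mean that
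$\Theta(A_M)\neq0$ and $\Theta(A_X)\neq0$, respectively.

(i) If $\Theta(A_M)\neq0$, then $\id_M$ factors through an injective comodule
by Lemma \ref{average}, and $M$ is splitting. Conversely, let $M$ be splitting,
so that $\End(M)$ is injective. It is enough to show that $A_M$ is injective,
for then $1\in\Theta(A_M)$. Under \eqref{T} this follows from Proposition
\ref{traceform}(ii).

Suppose instead that all transparent comodules are trivial. Then
$H^{\rm tr}=\bK1$, so $t=1$ in Lemma \ref{nakayama}. If $a,a'$ are square
matrices over $H$ with $aa'=1$, the idempotent $1-a'a$ has its entries in $I$,
and so vanishes. Thus $H$ is weakly finite, and Lemma \ref{skr} applies to
$A=A_M$. By Lemma \ref{commutant}, $\End_A(M)=\End^H(M)=\bK$. So $A$ has only
one factor, and $M^k\cong A^n$ for some $k,n\geq1$. Comparing the endomorphism
rings, we see that $A$ is a simple algebra. Hence $A=\End(M)$.

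(ii) We may assume $X$ indecomposable. As $\int$ is two-sided, the operator
$\Theta$ is colinear on every comodule. By Lemma \ref{average} it maps
$\J(\bK)$ onto $\bK$.

Let $X$ be injective. Then $\End(X)$ is projective, so there is a comodule map
$\psi:\End(X)\to\J(\bK)$ with $\tau_X=\Theta\psi=\psi\Theta$. By Proposition
\ref{traceform}(i), $\Theta(A_X)\neq0$.

Conversely, let $\Theta(A_X)\neq0$. By Theorem \ref{summands}, $A_X$ contains
$\J(\bK)$. Let $\psi$ be a colinear projection of $\End(X)$ onto this
subcomodule. The colinear functional $\Theta\psi$ is non-zero on $A_X$, and it
has the form $f\mapsto\Tr_X(\gamma gf)$ with $g\in\End^H(X)$. Since $g$
commutes with $\gamma$ and $A_X$, it is not nilpotent. So it is invertible. The
isomorphism $\gamma g:X\to X^{**}$ is adjoint to $\Theta\psi$, and therefore
factors through the injective comodule $\J(\bK)\ot X^{**}$. Hence $X$ is
injective.
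\end{proof}

As in Kac's theory, the central character of a splitting comodule essentially
determines it.

\begin{cor}
Assume \eqref{T}. Let $M$ be splitting and $N$ simple. Then $s_M(P)=s_N(P)$ for
all injective $P$ if and only if $N$ is a quotient of $M\ot T$ for some
transparent $T$.
\end{cor}
\begin{proof}
The second condition means that $({}^*M\ot N)^{\rm tr}\neq0$, that is, that
some non-zero linear map $M\to N$ commutes with $\Phi(H)$. Such a map forces
$s_M=s_N$. If there is none, the semisimple algebra $A_{M\oplus N}$ equals
$A_M\times A_N$. As $A_M$ is injective, $(1,0)\in\Theta(A_{M\oplus N})$. By
Lemma \ref{span}, $s_M(P)\neq s_N(P)$ for some injective $P$.
\end{proof}

\begin{thm}\label{existence}
Let $H$ be a coquasitriangular Hopf algebra and $\gamma$ a pivotal character.
If $H$ has an integral, the following conditions are equivalent:

(i) $H$ satisfies \eqref{T};

(ii) for every finite dimensional injective comodule $P\neq0$ there is a
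splitting comodule $M$ with $s_M(P)\neq0$.

\noindent Consequently, under \eqref{T}, $H$ has an integral if and only if it
has a splitting comodule.
\end{thm}
\begin{proof}
Since $\gamma$ is a character, $\chi_{Y\ot Y'}=\chi_Y\chi_{Y'}$. As $z_Y$ is
central, the first formula in \eqref{phi} gives $z_{Y\ot Y'}=z_Yz_{Y'}$. An
element $\phi\in H^*$ acts on $Y^*$ by the transpose of $\phi\circ S$, and
$\gamma\circ S=\gamma^{-1}$. So the second formula gives
\[ z_Y(h)=\Phi(Sh)(S\chi_Y)=\tau_{Y^*}(\Phi(Sh)),\qquad h\in H. \]

Assume (i). By this formula and Proposition \ref{traceform}(i), $z_Y\neq0$ for
all $Y\neq0$. Hence $z_P^n=z_{P^{\ot n}}\neq0$ for all $n$. By \ref{ace},
$s_M(P)\neq0$ for some simple $M$, and $M$ is splitting by Theorem
\ref{criterion}.

If (i) fails, choose a transparent $T\neq0$ with $\dim_\gamma T=0$. The formula
above gives $z_{{}^*T}=0$. Then $z_P=0$ for the injective comodule
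$P=\J(\bK)\ot{}^*T$, so (ii) fails. The last assertion follows from
\ref{facts}.
\end{proof}

\begin{cor}
Let $H$ be a coquasitriangular Hopf algebra with integral which satisfies
\eqref{T} for a pivotal character. Then $\J(\bK)$ is a summand of $M\ot M^*$
for some simple $M$. If the coradical of $H$ is a subalgebra, $H$ is
cosemisimple.
\end{cor}
\begin{proof}
Take $M$ splitting. Then $M\ot M^*$ is injective and contains $\bK$. In the
second case it is also semisimple, so $\bK$ is injective.
\end{proof}

For commutative $H$ in characteristic zero, with $r=\va\ot\va$, we have
$s_M(P)=\dim P$. Then Theorem \ref{criterion} reduces to Sullivan's theorem
\cite{sul} that an integral makes $H$ cosemisimple.

\begin{rem}
Some condition on transparent comodules is needed in both theorems. For the
standard quantum group of type $A_{0|0}$ with $q=1$ all comodules are
transparent. So $s_M(P)=s_\bK(P)=0$ for all injective $P$, although splitting
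comodules exist. Sweedler's Hopf algebra is pivotal and coquasitriangular, and
has no splitting comodule. In characteristic $p$ the same is true of the dual
of the Drinfeld double of $\mathbb Z/p$, which is even factorizable, cf.\
\cite{gr}.

We leave two questions open. We do not know whether, in Theorem
\ref{criterion}(i), it suffices that the transparent comodules be semisimple.
Nor do we know whether \eqref{T} forces the integral to be two-sided, which
would make the second assumption of Theorem \ref{criterion}(ii) superfluous.
\end{rem}

\end{document}
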